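# Phase-insensitive mechanical sensing at the loss limit with a single oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fock states of motion measure a force of unknown phase beyond the standard quantum limit, and have recently given a Fisher information $F\simeq20$ in a microgram acoustic mode. Even with perfect preparation, their sensitivity levels off at $2/(1-\eta)$, where $\eta$ is the fraction of the energy that survives the sequence. Here we prove that one oscillator in a hexagonal grid state doubles this plateau. In every direction, it comes exponentially close to the finite-energy limit that binds all probes, including those entangled with a lossless reference. At high energy and small loss, no single-mode state has a better exponent. We also give a fixed observable that asymptotically reaches $4/(1-\eta)$ when the signal phase changes randomly between shots. At the loss of the acoustic experiment it yields $F>98$ with 100 phonons, whereas phonon counting cannot exceed 78 with any probe. For $\eta\le1/2$, no state of equally lossy modes improves on the vacuum. All results are analytical and assume ideal control.

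---

Searches for weak resonant forces often lack a phase reference, so the probe must respond to a displacement in any direction of phase space. Without loss, Fock states are optimal for this task at fixed energy [1–3]. Müßigbrodt *et al.* [1] used them in a bulk acoustic resonator and obtained five times the Fisher information of the vacuum. They also calculated what perfect preparation would allow. At their loss, the quantum Fisher information (QFI) peaks near 72 and then settles at $2/(1-\eta)\simeq67$. Comparisons with other probes under number-resolved readout have found Fock states to be typically the most robust [4].

The known upper bound is twice this plateau. It goes back to Latune *et al.* [5], and its finite-energy form for a random phase appears in Maliakal *et al.* [6], who describe their bounds as generally loose. Two-mode squeezing attains it and is optimal for noise sensing [7,8], but requires a second mode with no loss.

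Grid states [9] sense both quadratures with one mode [10,11], and noisy grid sensors have been analysed for specific protocols [12]. Numerical work suggests that non-Gaussian states can replace the reference when the signal lies in one known quadrature [13]. Sixfold symmetric probes have also emerged from numerical optimization under phase noise [6]. These works do not determine how close one lossy oscillator can come to the bound in all directions at once.

Here, we answer this question. We prove that a hexagonal grid state attains the bound up to an exponentially small term, show that its exponent is optimal, and construct a readout that needs no knowledge of the phase. We then find the exact limit for large arrays of lossy modes. Proofs are given in the Supplementary Materials.

## I. Displacement sensing with losses

We adopt the model of Ref. [1]. Driving a mode of lifetime $T_1$ for a time $t$ gives

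$$\rho_{d,\phi}=D(de^{i\phi})\,\mathcal L_\eta[\rho]\,D^\dagger(de^{i\phi}),\tag{1}$$

where $\mathcal L_\eta$ is pure loss with transmissivity $\eta=e^{-t/T_1}$, and $d$ is the amplitude to be estimated. We write $\epsilon=1-\eta$. Every probe has a finite mean phonon number $\bar n$, counted before the loss.

Let $F_\eta(\phi)$ be the QFI for $d$ along the direction $\phi$. The vacuum gives 4. Since $F_\eta$ is a quadratic form in $(\cos\phi,\sin\phi)$, its average over directions is $\bar F=[F_\eta(\phi)+F_\eta(\phi+\pi/2)]/2$.

This average bounds the worst-case QFI, $\min_\phi F_\eta(\phi)$, which is the figure of merit of Ref. [1]. By convexity, it also bounds the Fisher information of any measurement when $\phi$ is drawn uniformly in each shot.

## II. Trade-off between oscillator and bath

The bath receives the state $\mathcal L_\epsilon[\rho]$. For every pure probe, the sensitivities of oscillator and bath obey

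$$\epsilon\,F_\eta(\phi)+\eta\,F_\epsilon(\phi+\pi/2)=4 .\tag{2}$$

This is the time–energy relation of Faist *et al.* [14], applied to the vacuum port of the loss channel. It says that the best probe is the one that leaves the bath least sensitive to displacements.

The bath holds $\epsilon\bar n$ phonons, so its average QFI is at least $4/(1+2\epsilon\bar n)$. This recovers the known ceiling [5,6], valid also with a lossless reference:

$$\bar F\le C(\bar n)\equiv\frac{4(2\bar n+1)}{1+2\epsilon\bar n}.\tag{3}$$

At $\eta=1/2$, Eq. (2) gives $\bar F=4$ for every pure state. Reference [1] had noticed this value for Fock states. At greater loss we obtain

$$\bar F\le4\qquad(\eta\le1/2),\tag{4}$$

even if the probe is entangled with any number of equally lossy modes. A similar threshold is known for the quadrature coherence scale [15].

Equation (2) also limits the strategy of Ref. [1]. For $\eta\ge1/2$, every Fock state satisfies

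$$F\le\frac{4-12\eta/7}{\epsilon}.\tag{5}$$

When the phase is random, the same bound holds for phonon counting with any probe of the mode. Approaching $4/\epsilon$ therefore requires changing both the state and the readout.

## III. Grid-state probes

Let $\Lambda\subset\mathbb C$ be the hexagonal lattice with cell area $\pi$. Its six shortest vectors have squared length $\ell^2=2\pi/\sqrt3\simeq3.63$. Set $s(\lambda)=1$ for $\lambda\in2\Lambda$ and $s(\lambda)=-1$ otherwise. With $\tau_N$ the thermal state of mean $N$, we use the pure grid state [9,10]

$$|\psi_N\rangle\langle\psi_N|=\frac1Z\,\tau_N^{1/2}\Big[\sum_{\lambda\in\Lambda}s(\lambda)D(\lambda)\Big]\tau_N^{1/2}.\tag{6}$$

For $N\ge4$, its mean phonon number $\bar n$ differs from $N$ by less than $10^{-4}$. Its performance is governed by

$$G=\frac{N+1}{1+\epsilon N},$$

which grows from 1 to $1/\epsilon$ with the energy.

Our main result is that, for $G\ge4$ and every direction $\phi$,

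$$\boxed{\;C(\bar n)-10^3\,G(G-1)\,e^{-\ell^2(G-1)}\;\le\;F_\eta(\phi)\;\le\;C(\bar n).\;}\tag{7}$$

The reason is that the bath receives a copy of the grid shrunk by $\sqrt\epsilon$. Vacuum noise washes out this fine pattern and leaves an almost thermal state, which is the least sensitive state of its energy.

At unrestricted energy, the exponent in Eq. (7) cannot be improved. As $\epsilon\to0$, the supremum over all single-mode probes satisfies

$$\frac4\epsilon-\sup_\rho\bar F=\exp\Big[-\frac{2\pi}{\sqrt3\,\epsilon}+O\Big(\ln\frac1\epsilon\Big)\Big].\tag{8}$$

The same holds for the worst-case QFI. The lower bound on this gap uses the Cohn–Elkies method [16] and the recent computer-assisted proof of its sharpness in the plane [17]. None of our other results depends on Ref. [17].

## IV. Phase-insensitive readout

A measurement attaining the QFI may depend on $\phi$. For a phase that is random in each shot, we instead measure the bounded Hermitian operator

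$$O=-\sum_{\mu\in\Lambda,\;|\mu|=\ell}D(\mu/\kappa),\qquad\kappa^2=1-\frac1G .\tag{9}$$

The factor $\kappa$ compensates for the contraction of the grid. The six terms do not all commute, and their sum is measured as one observable.

The quantity $F_O=(\partial_d\langle O\rangle)^2/\mathrm{Var}[O]$ is a lower bound on the Fisher information of this measurement. It is attained asymptotically by inverting the sample mean. Define $w=\ell^2/(G-1)$ and $x=\ell^2d^2/\kappa^2$. For $w\le1$ and $0<x\le1/2$, we prove

$$F_O\ge4G(1-\delta),\qquad\delta=\frac w7+\frac{w^5}{400x}+\frac{x^4}{7000w}+\frac{15\zeta}{wx},\tag{10}$$

where $\zeta=7e^{-(N-3/2)\ell^2}$.

The leading term $4G$ is the weak-signal value for two-mode squeezing with a lossless reference [7,8]. For $\epsilon\to0$, $\epsilon N\to\infty$ and $\epsilon^5\ll d^2\ll\epsilon^{1/4}$, Eq. (10) gives $F_O=(4/\epsilon)(1-o(1))$. By Eq. (3), this is asymptotically optimal among all probes and measurements.

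## V. Quantum advantage

Table I evaluates Eq. (7) at $\eta=0.97$, the value used in Ref. [1].

| Mean phonon number | Ideal Fock state [1] | Grid state, lower bound | Ceiling $C$ |
|---|---|---|---|
| 4 | 28.6 | 28.97 | 29.03 |
| 7 | 40.7 | 42.25 | 42.25 |
| 54 | $\simeq72$ (maximum) | 102.83 | 102.83 |
| $\infty$ | 66.7 | 133.33 | 133.33 |

*Table I. Worst-case QFI at $\eta=0.97$.*

The grid state already exceeds the ideal Fock state at four phonons, where the experiment performed best. The margin there is small, because Fock states are still close to the ceiling. It becomes large once $\bar n\gtrsim1/\epsilon$.

For a random phase, take $N=100$, so that $G=25.25$ and $w<0.15$. Equation (10) gives

$$F_O>98\qquad\text{for all }0.003\le d\le0.36,$$

a gain of 13.9 dB over the vacuum. By Eq. (5), Fock states with any readout, and phonon counting with any probe, stay below 78 at every energy.

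## VI. Arrays of lossy modes

An acoustic resonator has many overtones, so we also consider $m$ equally lossy modes with at most $m\bar n$ phonons on average and no lossless reference. Let $\bar F_j$ be the direction-averaged QFI for displacing mode $j$ when all modes can be measured. For every $\bar n>0$,

$$\lim_{m\to\infty}\ \sup_\rho\ \frac1m\sum_{j=1}^m\bar F_j=\begin{cases}4,&\eta\le1/2,\\[2pt] C(\bar n),&\eta>1/2.\end{cases}\tag{11}$$

The optimum thus jumps at $\eta=1/2$. Above the threshold, the other modes form an error-correcting code that protects a reference for mode $j$. The proof uses the decoupling method of Ref. [18] and does not give an explicit state.

## VII. Conclusions and outlook

The plateau $2/(1-\eta)$ is a property of Fock states. One oscillator in a grid state reaches twice that value, and at small loss a lossless reference adds only an exponentially small amount to its QFI.

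These results raise the sensitivity attainable within the model of Ref. [1]. They do not set a new measured record. A large gain requires tens of phonons and a measurement of $O$, and we have not modelled the control errors of either step. Grid states are also sensitive to dephasing, although the mode of Ref. [1] has $T_2^*\simeq2T_1$. Designing qubit pulses for Eqs. (6) and (9) is the natural next step.

---

# Supplementary Materials

## S1. Quantum Fisher information of oscillator and bath

For a state with eigenvalues $p_i$ and derivative $\dot\rho$, the QFI is

$$F=2\sum_{p_i+p_j>0}\frac{|\dot\rho_{ij}|^2}{p_i+p_j}=\sup_Y\big\{2\,\mathrm{Tr}[Y\dot\rho]-\mathrm{Tr}[\rho Y^2]\big\},\tag{S1}$$

with $Y$ bounded and Hermitian. It is convex, additive on products, and nonincreasing under channels. For displacements, the supremum may be restricted to finite matrices in the Fock basis. Each such term is continuous in $\rho$, so $F$ is lower semicontinuous in trace norm.

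**Proof of Eq. (2).** Represent the loss by mixing $a$ with a vacuum mode $v$. The outputs are $b=\sqrt\eta\,a+\sqrt\epsilon\,v$ and $c=\sqrt\epsilon\,a-\sqrt\eta\,v$, so $v=\sqrt\epsilon\,b-\sqrt\eta\,c$. Divide the pure output $\Psi$ into a part $B$ containing $b$ and a part $E$ containing $c$. Any further systems may be placed in either part.

Write $\Psi=\sum_iq_i|i,i\rangle$ in Schmidt form, completing and padding the bases with $q_i=0$. Since $v\Psi=0$, displacing $v$ along $\phi$ has the unit tangent vector $\chi=e^{i\phi}v^\dagger\Psi$. Along $\phi+\pi/2$ the tangent is $i\chi$. The first tangent changes the state of $B$, and the second that of $E$, at the rates

$$(\dot\rho_B)_{ij}=q_j\chi_{ij}+q_i\chi_{ji}^*,\qquad(\dot\rho_E)_{ji}=i\,(q_i\chi_{ij}-q_j\chi_{ji}^*).$$

The cross terms cancel when the squared moduli are added:

$$|(\dot\rho_B)_{ij}|^2+|(\dot\rho_E)_{ji}|^2=(q_i^2+q_j^2)\big(|\chi_{ij}|^2+|\chi_{ji}|^2\big).$$

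Also $\chi_{ij}=0$ when $q_i=q_j=0$, because $v^\dagger$ is a sum of operators that each act on one part. By Eq. (S1), the two QFIs add to $4\|\chi\|^2=4$. A unit displacement of $v$ moves $b$ by $\sqrt\epsilon$ and $c$ by $-\sqrt\eta$. Hence the QFIs for displacing $b$ and $c$ obey

$$\epsilon F_B(\phi)+\eta F_E(\phi+\pi/2)=4.\tag{S2}$$

For one mode, this is Eq. (2). ∎

**Proof of Eq. (3).** Purify the probe and let $E$ consist of $c$ alone. The mean of $X_\phi=e^{i\phi}c^\dagger+e^{-i\phi}c$ changes at rate 2, so the Cramér–Rao inequality gives $F_E(\phi)\ge4/\langle X_\phi^2\rangle$. The average of $\langle X_\phi^2\rangle$ is $1+2\epsilon\bar n$. Jensen's inequality and Eq. (S2) then give

$$\bar F\le\frac1\epsilon\Big(4-\frac{4\eta}{1+2\epsilon\bar n}\Big)=C(\bar n).$$

A thermal bath state has $F_E=4/(1+2\epsilon\bar n)$. A purification of $\tau_{\bar n}$ with a lossless reference therefore attains the bound. ∎

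**Proof of Eq. (4).** Take a pure probe on any number of modes, with all surviving modes in $B$ and all baths in $E$. At $\eta=1/2$ the two reduced states coincide, so Eq. (S2) gives $\bar F=4$. Convexity gives $\bar F\le4$ for mixed probes.

For $\eta<1/2$, write $\mathcal L_\eta=\mathcal L_{2\eta}\circ\mathcal L_{1/2}$. The final displacement $d$ can be produced by displacing the two inputs of the second beam splitter by $\sqrt{2\eta}\,d$ and $\sqrt{1-2\eta}\,d$. Monotonicity and additivity give $F_\eta(\phi)\le2\eta F_{1/2}(\phi)+4(1-2\eta)$. Averaging over $\phi$ proves the claim. ∎

## S2. Fock states and phonon counting

**Proof of Eq. (5).** For the probe $|k\rangle$, the bath is Fock-diagonal, with binomial populations $p_j$ of mean $k\epsilon$ and variance $V=k\epsilon\eta$. Since $p_{j+1}/p_j=(k-j)\epsilon/[(j+1)\eta]$, Eq. (S1) gives

$$\eta F_E=4\eta\sum_{j=0}^k(j+1)\frac{(p_j-p_{j+1})^2}{p_j+p_{j+1}}=4\,\mathbb E\Big[\frac{Y^2}S\Big],$$

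where $Y=j-k\epsilon+\eta$ and $S=(\eta-\epsilon)(j-k\epsilon)+2V+\eta>0$.

The third central moment of $j$ is $V(\eta-\epsilon)$. With $z=V/\eta^2$ and $\eta\ge1/2$, we have $\mathbb E[Y^2]=\eta^2(z+1)$ and

$$\mathbb E[Y^2S]=(\eta-\epsilon)(3\eta-\epsilon)V+(2V+\eta)(V+\eta^2)\le\eta^3(2z^2+6z+1).$$

The Cauchy–Schwarz inequality yields

$$\mathbb E\Big[\frac{Y^2}S\Big]\ge\frac{\eta\,(z+1)^2}{2z^2+6z+1}\ge\frac{3\eta}7,$$

where the last step is equivalent to $(z-2)^2\ge0$. Inserting this in Eq. (2) gives Eq. (5).

With a uniformly random phase, the channel commutes with rotations, so counting statistics depend only on the populations of the probe. They equal those of a mixture of Fock states, and convexity gives the same bound. ∎

## S3. Sensitivity of the grid state

Define $A_N(u)=\tau_N^{1/2}D(u)\tau_N^{1/2}$, which has trace norm at most 1. The characteristic function of the two-mode squeezed vacuum gives

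$$\mathrm{Tr}[A_N(u)D(-\xi)]=\exp\Big[-(N+\tfrac12)(|u|^2+|\xi|^2)+2\sqrt{N(N+1)}\,\mathrm{Re}(u\xi^*)\Big].\tag{S3}$$

Loss acts as $\mathcal L_\epsilon^\dagger[D(\xi)]=e^{-\eta|\xi|^2/2}D(\sqrt\epsilon\,\xi)$. Comparing characteristic functions shows that

$$\mathcal L_\epsilon[A_N(u)]=e^{-(G-1)|u|^2/2}A_{\epsilon N}(\sqrt G\,u).\tag{S4}$$

The signs obey $s(\lambda+\mu)=s(\lambda)s(\mu)e^{i\,\mathrm{Im}(\lambda\mu^*)}$. The bracket in Eq. (6) is thus the stabilizer sum of an ideal grid state, which is positive and of rank one [9,10]. For a square lattice this is Poisson summation, and a Gaussian unitary maps that case to ours.

Equation (6) converges in trace norm, because $\|A_N(\lambda)\|_1\le\|\tau_N^{1/4}\|_2\|\tau_N^{1/4}D(\lambda)\tau_N^{1/4}\|_2$ decays as a Gaussian by Eq. (S3). The normalization and energy are

$$Z=\sum_\lambda s(\lambda)e^{-(N+1/2)|\lambda|^2},\qquad\bar n=N+N(N+1)\,\partial_N\ln Z .$$

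The squared lengths in $\Lambda$ are $j\ell^2$ with $j=1,3,4,7,\dots$, and shell $j$ has at most $6j$ points. Hence

$$\sum_{\lambda\ne0}\frac{|\lambda|}\ell\,e^{-r|\lambda|^2}\le6.01\,e^{-r\ell^2}\qquad(r\ge3/2).\tag{S5}$$

**Proof of Eq. (7).** The probe is invariant under rotation by $\pi/3$. The quadratic forms $F_\eta(\phi)$ and $\langle X_\phi^2\rangle$ are therefore constant. We take $\phi=0$ and write $X=c+c^\dagger$.

*Bath state.* Put $n=\epsilon N$ and $\tau=\tau_n$. Equation (S4) gives

$$\rho_E=\frac1Z\,\tau^{1/2}M\tau^{1/2},\qquad M=\sum_\lambda s(\lambda)e^{-(G-1)|\lambda|^2/2}D(\sqrt G\lambda).$$

Since $N\ge G-1\ge3$, Eq. (S5) gives $M\ge0.973$ and $Z\ge0.973$.

In $M'=[c^\dagger-c,M]$, each term acquires a factor of modulus $2\sqrt G\,|\mathrm{Im}\,\lambda|$. The six rotations of $\lambda$ have $\sum|\mathrm{Im}\,\lambda|\le4|\lambda|$. Therefore

$$\|M'\|^2\le\big(\tfrac43\cdot6.01\big)^2\ell^2G\,e^{-\ell^2(G-1)}\le233\,G\,e^{-\ell^2(G-1)}.$$

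*Bath sensitivity.* Let $\beta=1/(2n+1)$. The relation $c\,\tau^{1/2}=\sqrt{n/(n+1)}\,\tau^{1/2}c$ and its adjoint give

$$\dot\rho_E=[c^\dagger-c,\rho_E]=\beta\{X,\rho_E\}+R,\qquad R=\frac{\sqrt{1-\beta^2}}Z\,\tau^{1/2}M'\tau^{1/2}.$$

Substitute $Y=2\beta X+Y'$ in Eq. (S1) and use $\mathrm{Tr}[X\dot\rho_E]=2$. The expression to be maximized becomes

$$8\beta-4\beta^2\langle X^2\rangle+2\,\mathrm{Tr}[Y'R]-\mathrm{Tr}[\rho_EY'^2].$$

The first two terms sum to at most $4/\langle X^2\rangle=4/(1+2\epsilon\bar n)$. For the last two, apply the Cauchy–Schwarz inequality to $Y'\tau^{1/2}M^{1/2}$ and $M^{-1/2}M'\tau^{1/2}$. This gives

$$F_E\le\frac4{1+2\epsilon\bar n}+\frac{(1-\beta^2)\|M'\|^2}{0.973^2}.$$

*Oscillator sensitivity.* We have

$$\frac\eta\epsilon(1-\beta^2)=\frac{4\eta N(n+1)}{(2n+1)^2}\le4(G-1).$$

Equation (2) and $4\cdot233/0.973^2<10^3$ now give the lower bound. The upper bound is Eq. (3). ∎

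## S4. Readout with a random phase

**Proof of Eq. (10).** Define $D_\mu=s(\mu)D(\mu/\kappa)$. Since $\kappa^{-2}-1=1/(G-1)$,

$$D_\mu D_\nu=e^{i\,\mathrm{Im}(\mu\nu^*)/(G-1)}D_{\mu+\nu}.\tag{S6}$$

*Characteristic function.* Evaluate Eq. (S3) at $\xi=\sqrt\eta\,\mu/\kappa=\mu\sqrt{(N+1)/N}$, and shift the lattice sum by $\lambda=\mu+\nu$. After the loss, this gives

$$\langle D_\mu\rangle=h(\mu)\,e^{-|\mu|^2/[2(G-1)]},\qquad h(\mu)=\frac1Z\sum_\nu s(\nu)e^{-(N+1/2)|\nu|^2+\nu\mu^*}.$$

Only $|\mu|\le2\ell$ occurs in $O$ and $O^2$. For such $\mu$ and $\nu\ne0$, we have $|e^{\nu\mu^*}-1|\le e^{2|\nu|^2}$. The condition $w\le1$ implies $N\ge\ell^2$, so Eq. (S5) gives $|h(\mu)-1|\le\zeta<0.01$.

*Moments.* We first set $h=1$. Write the shortest vectors as $\ell e^{i\theta_j}$ with $\theta_j=j\pi/3$, and put $y=2\sqrt x$. The signal multiplies the corresponding $D_\mu$ by $e^{iy\sin(\theta_j-\phi)}$. Averaging over $\phi$ gives $\langle O\rangle=6e^{-w/2}J_0(y)$, with $J_p$ the Bessel functions.

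For the second moment, use Eq. (S6) and replace $\nu$ by $-\nu$ in the double sum. At fixed $\phi$,

$$\begin{aligned}\langle O^2\rangle_\phi&=e^{-w}\sum_{j,j'}\exp\big[we^{-i(\theta_j-\theta_{j'})}\big]\,e^{iy\sin(\theta_j-\phi)-iy\sin(\theta_{j'}-\phi)}\\&=e^{-w}\sum_{k\ge0}\frac{w^k}{k!}\Big|\sum_je^{-ik\theta_j+iy\sin(\theta_j-\phi)}\Big|^2 .\end{aligned}$$

The Jacobi–Anger expansion and the average over $\phi$ give

$$\langle O^2\rangle=36e^{-w}\sum_{k\ge0}\ \sum_{p\equiv k\ (\mathrm{mod}\ 6)}\frac{w^k}{k!}J_p(y)^2 .$$

The term $(k,p)=(0,0)$ equals $\langle O\rangle^2$. Separating the term $(1,1)$, write $\mathrm{Var}[O]=36e^{-w}(wJ_1^2+Q)$. Since $\ell^2/(\kappa^2w)=G$,

$$F_O=\frac{4G}{1+Q/(wJ_1^2)}.$$

*Remainder.* We use $J_p^2\le x^{|p|}/(|p|!)^2$ for $k\le5$, and $\sum_pJ_p^2=1$ for each later block of six values of $k$. For $w\le1$ and $x\le1/2$, the contributions to $Q$ are bounded as follows.

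| $k$ | 0 | 1 | 2, 3, 4 | 5 | $\ge6$ |
|---|---|---|---|---|---|
| Bound | $3.9\times10^{-6}x^6$ | $7\times10^{-5}wx^5$ | $0.141\,w^2x^2$ | $0.0084\,w^5x$ | $w^6/719$ |

Also $J_1^2\ge x(1-x/2)^2\ge9x/16$. Dividing gives

$$\frac Q{wJ_1^2}\le\frac{x^4}{7000w}+\frac w7+\frac{w^5}{400x},$$

where the three terms cover $k\le1$, $2\le k\le5$ and $k\ge6$.

*Restoring $h$.* The second moment changes by at most $30\zeta$, and $\langle O\rangle^2$ by at most $73\zeta$. Relative to $36e^{-w}wJ_1^2$, their sum is below $14\zeta/(wx)$. The squared slope is multiplied by at least $1-2\zeta\ge1-\zeta/(wx)$. Together these give the last term of $\delta$. ∎

## S5. Optimality of the hexagonal exponent

Define $\tilde f(u)=\int\frac{d^2\xi}\pi f(\xi)e^{2i\,\mathrm{Im}(u\xi^*)}$. After rescaling, the main theorem of Ref. [17] provides a real radial Schwartz function with

$$f(0)=\tilde f(0)=1,\qquad\tilde f\ge0,\qquad f(u)\le0\ \text{ for }|u|\ge\ell .\tag{S7}$$

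For a pure state with $\chi(u)=\langle D(u)\rangle$, the function $|\chi|^2$ equals its own transform, since both equal $\mathrm{Tr}[\rho D(u)\rho D^\dagger(u)]$. Such identities have been combined with the Cohn–Elkies method to bound bosonic codes [19].

We also use the inequality [20]

$$\int\frac{d^2z}\pi\,\big|\mathrm{Tr}[T\,D(z)A\,D^\dagger(z)]\big|\le\|T\|_1\|A\|_1\tag{S8}$$

for trace-class $T$ and $A$.

**Proof of Eq. (8).** Letting $N\to\infty$ in Eq. (7) bounds the gap above by $10^3\epsilon^{-2}e^{-\ell^2\eta/\epsilon}$.

For the lower bound, convexity lets us take a pure probe $\psi$. Its gap is $(\eta/\epsilon)\bar F_E$ by Eq. (2), so we must bound $\bar F_E$ from below. We take $\epsilon$ small. The positive constants $c_i$ are independent of $\epsilon$ and $\psi$.

*Localization.* Put $K_0=\epsilon^{-4}$ and $K=(K_0+\eta)/\epsilon$. Consider the normalized states $\psi_z\propto\tau_K^{1/2}D^\dagger(z)\psi$, drawn with density $\|\tau_K^{1/2}D^\dagger(z)\psi\|^2/\pi$. Their average is $\tau_K$. With probability at least $1/2$, the mean phonon number of $\psi_z$ is therefore at most $2K$.

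For these $z$, the inequality $\cos t\ge1-t^2/2$ gives $|\chi_z(u)|\ge1-(4K+1)|u|^2$. Thus $|\chi_z|\ge1/2$ on the disk $|u|^2\le1/(8K+2)$.

*Weight away from the origin.* Set $\sigma=1+\epsilon$ and $q(u)=\sigma^2\tilde f(\sigma u)-f(u/\sigma)$. Self-duality gives $\int q\,|\chi_z|^2d^2u=0$. By Eq. (S7), $q\ge0$ for $|u|\ge\sigma\ell$ and $q(0)\ge2\epsilon$. The function $q$ is bounded and Lipschitz uniformly in $\epsilon$, so $q\ge\epsilon$ for $|u|\le c_1\epsilon$.

The positive contribution of the disk must then be cancelled on the annulus $c_1\epsilon\le|u|\le\sigma\ell$. For the values of $z$ above,

$$\int_{\rm annulus}|\chi_z|\,d^2u\ge\int_{\rm annulus}|\chi_z|^2d^2u\ge c_2\,\epsilon/K .$$

Averaging over $z$, we find a point $u$ of the annulus with

$$I\equiv\int\frac{d^2z}\pi\,\big|\langle\psi|D(z)A_K(u)D^\dagger(z)|\psi\rangle\big|\ge c_3\,\epsilon^6 .\tag{S9}$$

*Transfer to the bath.* Let $u'=\sqrt{K/K_0}\,u$ and $A'=A_{K_0}(u')$. Equation (S3) gives

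$$\mathcal L_\epsilon^\dagger[A']=\epsilon^{-1}e^{-(K/K_0-1)|u|^2/2}A_K(u).$$

Using $K/K_0-1\le1/\epsilon$ and rescaling $z$ by $\sqrt\epsilon$, we obtain

$$I\le e^{\sigma^2\ell^2/(2\epsilon)}\int\frac{d^2z}\pi\,\big|\mathrm{Tr}[\rho_ED(z)A'D^\dagger(z)]\big| .$$

Let $\mathcal N$ apply an isotropic Gaussian displacement of mean square $K_0+1$. Since $\|\dot\rho\|_1\le\sqrt F$,

$$\|\rho_E-\mathcal N[\rho_E]\|_1\le\sqrt{(K_0+1)\bar F_E}\,.$$

By Eq. (S3), $\mathcal N[A']$ is a multiple of $A_{2K_0+1}(u'')$, with $u''=u'\sqrt{K_0/(4K_0+2)}$. The coefficient is

$$\exp\big[-(K_0+\tfrac12)|u'|^2+(2K_0+\tfrac32)|u''|^2\big]\le e^{-K_0|u'|^2/2}=e^{-K|u|^2/2}.$$

Split $\rho_E$ into $\rho_E-\mathcal N[\rho_E]$ and $\mathcal N[\rho_E]$, and move $\mathcal N$ onto $A'$ in the second part. Equation (S8) then yields

$$I\le e^{\sigma^2\ell^2/(2\epsilon)}\Big[\sqrt{2\epsilon^{-4}\bar F_E}+e^{-c_1^2/(2\epsilon^3)}\Big].$$

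The second term is negligible compared with Eq. (S9). Hence $\bar F_E\ge c_4\,\epsilon^{16}e^{-\ell^2/\epsilon}$ for every $\psi$, which proves Eq. (8). The worst-case QFI has the same asymptotics, because it is at most $\bar F$ and equals $\bar F$ for the grid state. ∎

## S6. Limit for arrays

**Proof of Eq. (11).** Equations (3) and (4) apply to each mode. Together with the concavity of $C$, they give both upper bounds. The vacuum attains the bound for $\eta\le1/2$.

Now let $\eta>1/2$ and $0<N<\bar n$. Draw the random vector $\psi=\sum_kg_k\sqrt{p_k}\,|k\rangle$. Here $p_k$ are the eigenvalues of $\tau_N^{\otimes m}$ in the Fock basis, and $g_k$ are independent standard complex Gaussians.

*Decoupling.* Fix a mode $j$ and apply the loss isometry $U$ to all other modes. Let $X$ consist of mode $j$ and the baths of the others, and let $Y$ consist of the other surviving modes. The mean reduced states are $\bar\omega=\tau_N\otimes\tau_{\epsilon N}^{\otimes(m-1)}$ on $X$ and $\tau_{\eta N}^{\otimes(m-1)}$ on $Y$.

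The entropies $S_E$ of $\tau_{\epsilon N}$ and $S_B$ of $\tau_{\eta N}$ obey $S_B-S_E=4\gamma>0$. For large $m$, the law of large numbers provides projectors $\Pi_X,\Pi_Y$ whose probabilities tend to 1, with

$$\mathrm{rank}\,\Pi_X\le e^{m(S_E+\gamma)},\qquad\Pi_Y\tau_{\eta N}^{\otimes(m-1)}\Pi_Y\le e^{-m(S_B-\gamma)}.$$

Let $\omega$ and $\omega'$ be the reductions to $X$ of $U\psi$ and $\Pi_X\Pi_YU\psi$. Then $\mathbb E\|\omega-\omega'\|_1\to0$. Put $\varphi_k=\sqrt{p_k}\,\Pi_X\Pi_YU|k\rangle$. Wick's formula gives

$$\mathbb E\|\omega'-\mathbb E\omega'\|_2^2=\sum_{k,l}\big\|\mathrm{Tr}_Y|\varphi_k\rangle\langle\varphi_l|\big\|_2^2=\mathrm{Tr}\Big[\Big(\sum_k\mathrm{Tr}_X|\varphi_k\rangle\langle\varphi_k|\Big)^2\Big]\le e^{-m(S_B-\gamma)}.$$

With the rank bound, $\mathbb E\|\omega'-\mathbb E\omega'\|_1\le e^{-m\gamma}$. Therefore $\mathbb E\|\omega-\bar\omega\|_1\to0$, at the same rate for every $j$.

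*Choice of probe.* The expected total phonon number is $mN$. For $N<N'<\bar n$, it is at most $mN'$ with probability at least $1-N/N'$. With probability tending to 1, we also have $\|\psi\|=1+o(1)$ and $\|\omega-\bar\omega\|_1=o(1)$ for all but $o(m)$ modes. We fix a realization with all these properties and normalize it. For large $m$, it meets the energy constraint.

*Sensitivity.* For each decoupled mode $j$, Uhlmann's theorem gives a channel on $Y$ that recovers a purification of $\tau_N$ on mode $j$, with error $o(1)$. This channel commutes with the loss and displacement of mode $j$. The exact purification has QFI $C(N)$, as shown in Sec. S1. Monotonicity and lower semicontinuity give $\bar F_j\ge C(N)-o(1)$. Averaging over $j$ and letting $N\to\bar n$ completes the proof. ∎
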